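# Triangles with equal area and perimeter: an elementary proof of van Luijk's theorem in its sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Luijk constructed infinitely many rational parametrizations of triangles with perimeter $2s(s+1)$ and area $s(s^2-1)$ that remain pairwise nonsimilar at every rational value $s>1$. His proof uses an elliptic K3 surface and Mazur's torsion theorem. We give a short proof using one classical identity, the AM–GM inequality and congruences modulo 3. The printed statement overlooks one coincidence between different parameter values. We determine all coincidences, and prove separately that no choice of parametrizations avoids this one.

## 1. Introduction

For $\sigma>1$ put
$$\sigma^*=\frac{\sigma+1}{\sigma-1},\qquad\text{so that}\qquad(\sigma-1)(\sigma^*-1)=2 .$$
The map $\sigma\mapsto\sigma^*$ is an involution of $(1,\infty)$ with fixed point $1+\sqrt2$.

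**Theorem 1.** *There is a sequence of triples $(a_n,b_n,c_n)\in\mathbb Q(s)^3$, $n\ge1$, with the following properties.*

1. *For every $n\ge 1$ and every real $\sigma>1$, the numbers $a_n(\sigma),b_n(\sigma),c_n(\sigma)$ are the sides of a triangle $\Delta_n(\sigma)$ with inradius $\sigma-1$, perimeter $2\sigma(\sigma+1)$ and area $\sigma(\sigma^2-1)$.*
2. *For rational $\sigma_0,\sigma_1>1$, the triangles $\Delta_m(\sigma_0)$ and $\Delta_n(\sigma_1)$ are similar if and only if $m=n$ and $\sigma_1\in\{\sigma_0,\sigma_0^*\}$.*

### A necessary correction

Theorem 1 is the main theorem of [vL] with one change. In the arXiv text of [vL], part 2 ends with "$m=n$ and $\sigma_0=\sigma_1$". **In that form the statement is false.** The first triangle constructed there has sides $(3,5,4)$ at $\sigma=2$ and $(8,10,6)$ at $\sigma=3$. Choosing a different sequence cannot help:

**Proposition 2.** *Let $(a,b,c)\in\mathbb R(s)^3$ be any triple with property 1. Then its triangles $\Delta(\sigma)$ and $\Delta(\sigma^*)$ are similar for every $\sigma>1$.*

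Thus Theorem 1 proves every nonsimilarity asserted in [vL] except those that fail for all possible sequences. For $\sigma_0,\sigma_1>1+\sqrt2$ it gives the printed wording exactly.

The corollary on Heron triangles in [vL] is unaffected. Take $\sigma=3,4,5,\dots$ and clear denominators in $\Delta_1(\sigma),\dots,\Delta_N(\sigma)$. This gives infinitely many $N$-tuples of pairwise nonsimilar Heron triangles with a common area and perimeter, and the ratio area/perimeter$^2$ differs from one tuple to another.

### Previous work

Parametrized pairs of Heron triangles with equal area and perimeter were found by Aassila [Aa] and by Kramer and Luca [KL]. Van Luijk [vL] obtains his sequence from the odd multiples of a section $R$ of an elliptic K3 surface. Positivity comes from the real components of the fibres. The crucial point is that $R$ has infinite order at *every* rational $\sigma>1$. He deduces this from Mazur's theorem and a computation of the poles of $8R$, $10R$ and $12R$.

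Bråtelund [Br] reproved the theorem using elliptic curves instead of elliptic surfaces. His abstract, the only part of the thesis I have seen, also announces a fix for a minor flaw in the original proof. This may be the flaw above, and I claim no priority for noticing it.

The problem amounts to finding positive triples with a given sum and product. Kelly [Ke] gave a general criterion for infinitely many rational ones to exist. Moreland and Zieve [MZ] extended it, using Mazur's theorem. Schinzel [Sc] treated the triple $(1,2,3)$, which is the case $\sigma=2$. Brody and Schettler [BS] prove infinite order from the group law without Mazur's theorem, provided the numerator of $\sigma$ is neither an odd cube nor twice a cube.

### What is new

Section 2 is a complete proof of Theorem 1. It covers all parameters and uses no elliptic curves, group law, torsion theorem or machine computation.

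We iterate a map given by an identity of Sylvester. The identity and the positivity of its terms are known; see Garaev [Ga, §3], who uses them to prove nonexistence results. The new step is a 3-adic invariant of similarity classes that strictly increases along the orbit of every rational right triangle. The general idea of ruling out repetition by a growing valuation is classical, and underlies the Nagell–Lutz theorem.

Section 3 proves Proposition 2, which I have not seen stated elsewhere. That section is not needed for Theorem 1.

## 2. Proof of Theorem 1

Positive numbers $x,y,z$ determine a triangle with sides $y+z$, $x+z$, $x+y$. Its semiperimeter is $x+y+z$, and by Heron's formula its area is $\sqrt{(x+y+z)xyz}$.

Call two positive triples *equivalent*, written $\sim$, if they agree up to order and scaling. This holds exactly when their triangles are similar. Call a real triple *admissible* if its entries are positive and not all equal.

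### A map preserving sum and product

Put
$$
\begin{aligned}
A&=x^2y+y^2z+z^2x-3xyz,\\
B&=xy^2+yz^2+zx^2-3xyz,\\
C&=x^2+y^2+z^2-xy-yz-zx,
\end{aligned}
\qquad\qquad
T(x,y,z)=\frac{(A^3,\;B^3,\;xyz\,C^3)}{ABC}.
$$

**Lemma 3.** *If $(x,y,z)$ is admissible, then $A,B,C>0$, and $T(x,y,z)$ is admissible with the same sum and product as $(x,y,z)$. Equivalent admissible triples have equivalent images.*

*Proof.* By AM–GM,
$$\frac A{xyz}=\frac xz+\frac yx+\frac zy-3>0,$$
and likewise $B>0$. Also $2C=(x-y)^2+(y-z)^2+(z-x)^2>0$. So $T(x,y,z)$ is positive, and its product is visibly $xyz$.

That the sum is preserved is Sylvester's identity
$$A^3+B^3+xyz\,C^3-(x+y+z)ABC=0. \tag{1}$$
To check it by hand, put $(\alpha,\beta,\gamma)=(y-z,\,z-x,\,x-y)$. Then
$$A=x\alpha^2-y\beta\gamma,\qquad B=y\beta^2-x\alpha\gamma,\qquad C=\gamma^2-\alpha\beta,$$
so $xC\alpha+A\beta+B\gamma=0$. As $A,B,C$ are invariant under cyclic permutations of $x,y,z$, this relation and its cyclic shifts give
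$$
\begin{pmatrix}xC&A&B\\ B&yC&A\\ A&B&zC\end{pmatrix}
\begin{pmatrix}\alpha\\ \beta\\ \gamma\end{pmatrix}=0 .
$$
The vector is nonzero, so the determinant vanishes. This is (1).

By AM–GM, a positive triple has all entries equal exactly when $(x+y+z)^3=27xyz$. Hence $T(x,y,z)$ is admissible. Finally, $T$ is homogeneous of degree 1, and permuting $x,y,z$ at most interchanges $A$ and $B$. ∎

### An invariant that increases

Let $v$ be the 3-adic valuation on $\mathbb Q$, and write $\xi\equiv\eta$ when $v(\xi-\eta)>0$. Call a positive rational triple *good* if it is equivalent to a triple $(u,1,w)$ of one of the following two types, and define its *depth* as shown.

* **Type I:** $u\equiv-1$ and $v(w)>0$. The depth is $v(w)$.
* **Type II:** $u\equiv1$, $u\ne1$ and $v(w)<0$. The depth is $v(u-1)$.

The depth depends only on the equivalence class. Indeed, $w$ is singled out as the entry whose valuation differs from that of the other two. So the only other such representative is $(1/u,1,w/u)$, which has the same type and depth. Good triples are clearly admissible.

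**Lemma 4.** *The map $T$ sends a good triple to a good triple of strictly larger depth.*

*Proof.* By Lemma 3 we may take the triple to be $(u,1,w)$. Then
$$
\begin{aligned}
A&=uw^2+(1-3u)w+u^2,\\
B&=w^2+(u^2-3u)w+u,\\
C&=w^2-(u+1)w+(u^2-u+1),
\end{aligned}
$$
and $T(u,1,w)\sim(u',1,w')$, where
$$u'=(A/B)^3,\qquad w'=uw\,(C/B)^3 .$$

*Type I.* Here $A\equiv1$, $B\equiv-1$ and $C\equiv0$. Hence $u'\equiv-1$ and $v(w')>v(w)$.

*Type II.* Here $A/w^2\equiv B/w^2\equiv C/w^2\equiv1$, so $v(w')=v(w)<0$. Let $d=v(u-1)\geq 1$. From
$$A-B=(u-1)(w-1)(w-u)$$
we get $A/B=1+\varepsilon$ with $v(\varepsilon)=d$. Hence $u'-1=3\varepsilon+3\varepsilon^2+\varepsilon^3$ has valuation exactly $d+1$. ∎

### The sequence

Define $P_n=(x_n,y_n,z_n)$ by
$$P_1=\bigl(s+1,\;s-1,\;s(s-1)\bigr),\qquad P_{n+1}=T(P_n),$$
and put $(a_n,b_n,c_n)=(y_n+z_n,\;x_n+z_n,\;x_n+y_n)$. The starting triple is van Luijk's. It gives the right triangle with sides $s^2-1$, $s^2+1$, $2s$.

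**Part 1.** The triple $P_1(\sigma)$ is admissible for every real $\sigma>1$. By Lemma 3 and induction, no denominator $ABC$ in the recursion vanishes at any $\sigma>1$. So $P_n\in\mathbb Q(s)^3$ is well defined and has no pole in $(1,\infty)$. Moreover, $P_n(\sigma)$ is admissible, with sum $\sigma(\sigma+1)$ and product $\sigma(\sigma+1)(\sigma-1)^2$.

Its triangle therefore has perimeter $2\sigma(\sigma+1)$ and area $\sigma(\sigma^2-1)$. The inradius is the area divided by the semiperimeter, namely $\sigma-1$.

**Part 2.** Let $\sigma>1$ be rational. Dividing by $\sigma-1$ gives
$$P_1(\sigma)\sim(\sigma^*,1,\sigma)\sim(\sigma,1,\sigma^*). \tag{2}$$
This triple is always good, since $\sigma,\sigma^*\neq1$ and one of the following cases applies.

| If | then | $(u,w)$ | Type |
|---|---|---|---|
| $v(\sigma)>0$ | $\sigma^*\equiv-1$ | $(\sigma^*,\sigma)$ | I |
| $v(\sigma)<0$ | $\sigma^*\equiv1$ | $(\sigma^*,\sigma)$ | II |
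| $\sigma\equiv-1$ | $v(\sigma^*)>0$ | $(\sigma,\sigma^*)$ | I |
| $\sigma\equiv1$ | $v(\sigma^*)<0$ | $(\sigma,\sigma^*)$ | II |

By Lemma 4, the depths of $P_1(\sigma),P_2(\sigma),\dots$ strictly increase. So the triangles $\Delta_n(\sigma)$, $n\ge1$, are pairwise nonsimilar.

It remains to compare different parameters. By (2), $P_1(\sigma^*)\sim P_1(\sigma)$. Lemma 3 then gives $P_n(\sigma^*)\sim P_n(\sigma)$ for all $n$, which proves the "if" direction.

Conversely, suppose that $\Delta_m(\sigma_0)$ and $\Delta_n(\sigma_1)$ are similar. The ratio of semiperimeter to inradius,
$$\frac{\sigma(\sigma+1)}{\sigma-1}=3+(\sigma-1)+\frac2{\sigma-1},$$
then takes the same value at $\sigma_0$ and $\sigma_1$. This forces $\sigma_1=\sigma_0$ or $(\sigma_0-1)(\sigma_1-1)=2$, that is, $\sigma_1\in\{\sigma_0,\sigma_0^*\}$. In both cases $P_m(\sigma_0)\sim P_n(\sigma_1)\sim P_n(\sigma_0)$, so $m=n$. This proves Theorem 1. ∎

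**Example.** For $\sigma=2$ we have $P_1=(3,1,2)$ and $(A,B,C)=(5,7,3)$, so $P_2=(\frac{25}{21},\frac{49}{15},\frac{54}{35})$. The triangle $(3,5,4)$ is thus followed by $(\frac{101}{21},\frac{41}{15},\frac{156}{35})$. Both have perimeter 12 and area 6. The depths are 1 and 4.

## 3. The correction cannot be avoided

The next lemma is equivalent to a Mordell–Weil computation in [vL, §5], made there with the Néron–Severi lattice. We prove it by a direct descent of the classical cubic kind.

**Lemma 5.** *There are no $x,y,z\in\mathbb R(t)$ with $x+y+z=1$ and $xyz=t^2$.*

*Proof.* Let a bar denote conjugation of coefficients in $\mathbb C(t)$. Consider triples $(x,y,z)\in\mathbb C(t)^3$ with sum 1 and product $F$, of two kinds:

* (a) $F=t^2$ and $x,y,z\in\mathbb R(t)$;
* (b) $F=\frac1{27}-t^2$ and $y=\bar x$.

The *height* of a triple is the largest degree of its entries after it is scaled to three polynomials with no common factor. From a triple of either kind with height $h$, we construct one of the other kind with height $h'\le(h+2)/3$.

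*Step 1: $x/y$ is a cube, after reordering in case (a).* At a point of $\mathbb C$ where $F\ne0$, the orders of $x,y,z$ add up to 0. If the least order is negative, it occurs twice, because $x+y+z=1$. So the orders are $-j,-j,2j$ in some arrangement, with $j\ge0$, and they are congruent modulo 3.

Now consider the zeros of $F$. In case (a), the orders at $t=0$ add up to 2, so they cannot be pairwise distinct modulo 3. Reorder so that those of $x$ and $y$ are congruent. In case (b), the zeros of $F$ are real, so $x$ and $y=\bar x$ have equal orders there.

Hence $x/y=\lambda^3$ for some $\lambda\in\mathbb C(t)$. In case (a) we can take $\lambda\in\mathbb R(t)$. In case (b), $\lambda\bar\lambda$ is a real cube root of 1, so $\lambda\bar\lambda=1$.

*Step 2: the new triple.* Put $U=x/\lambda$ and $V=\lambda y$. Then
$$(x,y,z)=\frac{(U^3,V^3,F)}{UV},\qquad\text{so}\qquad U^3+V^3+F=UV .$$
Let $\omega=e^{2\pi i/3}$. The three functions
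$$\tfrac13+\omega^jU+\omega^{-j}V\qquad(j=1,2,3)$$
have sum 1 and product $\frac1{27}+U^3+V^3-UV=\frac1{27}-F$. In case (a), $U$ and $V$ are real, so the new triple is of kind (b). In case (b), $V=\bar U$, so the new triple is of kind (a).

*Step 3: its height.* The new triple is the image of $(U,V,1)$ under an invertible constant matrix, so both have the same height $h'$. Write $(U:V:1)=(f:g:k)$ with polynomials having no common factor. Then $(x:y:z)=(f^3:g^3:Fk^3)$, and the greatest common divisor of these three polynomials divides $F$. Hence $h\ge3h'-2$, as claimed.

*Step 4: conclusion.* If a triple of kind (a) exists, repeating the construction yields one of kind (a) with height at most 1. Write it as $(f,g,k)/(f+g+k)$ with real polynomials of degree at most 1. The equation $fgk=t^2(f+g+k)^3$ forces $f+g+k$ to be constant.

So $x,y,z$ are real polynomials of degree at most 1, with product $t^2$ and sum 1. Up to order they are $\xi t,-\xi t,1$, where $\xi\in\mathbb R$ and $-\xi^2=1$. This is impossible. ∎

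*Proof of Proposition 2.* Put $S=s(s+1)$ and $t=(s-1)/S$. The substitution $s\mapsto(s+1)/(s-1)$ defines an involution $f\mapsto f^*$ of $\mathbb R(s)$. It fixes $t$, which has degree 2 in $s$, so its fixed field is $\mathbb R(t)$.

By property 1 and Heron's formula, the triple
$$p=(p_1,p_2,p_3)=(1-a/S,\;1-b/S,\;1-c/S)$$
has sum 1 and product $t^2$. The same then holds for $p^*$. Put $\delta=p^*-p$, so that $\delta^*=-\delta$ and $\delta_1+\delta_2+\delta_3=0$.

Suppose that no $\delta_i$ is zero. The cubic polynomial $\prod_i(p_i+X\delta_i)-t^2$ has the roots $X=0$ and $X=1$, so its third root is
$$\mu=-1-\sum_i p_i/\delta_i .$$
We have $\mu^*=-1+\sum_i(p_i+\delta_i)/\delta_i=1-\mu$. Therefore $p+\mu\delta$ is fixed by the involution. It is then a triple in $\mathbb R(t)^3$ with sum 1 and product $t^2$, contradicting Lemma 5.

Hence $p_i^*=p_i$ for some $i$. The other two entries of $p^*$ have the same sum and product as the other two entries of $p$, so $p^*$ is a permutation of $p$. Evaluating at $\sigma>1$ shows that $\Delta(\sigma^*)$ and $\Delta(\sigma)$ are similar. ∎
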